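# A short proof of the Li–Qi–Zhang formula for the leading coefficient of the E-characteristic polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Qi and Zhang proved that the leading coefficient of the E-characteristic polynomial of a two-dimensional tensor is, up to an explicit sign, a power of a sum of two squares. We give a one-page proof that uses only four standard rules for computing with resultants. It treats even and odd orders together, needs no hypothesis on the tensor, and yields the degree, the exponent and the sign in one calculation.

## 1. The theorem

Let $A=(a_{i_1\cdots i_m})$ be a complex tensor of order $m\ge 2$ and dimension $2$, not necessarily symmetric. For $\mathbf x=(x_1,x_2)=(x,y)$, the vector $A\mathbf x^{m-1}$ has components $\sum a_{k i_2\cdots i_m}x_{i_2}\cdots x_{i_m}$, for $k=1,2$. Write these two forms as

$$
f=\sum_{j=1}^m b_jx^{m-j}y^{j-1},\qquad g=\sum_{j=1}^m c_jx^{m-j}y^{j-1},
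$$

and put $q=x^2+y^2$. Qi's *E-characteristic polynomial* [9, 10] is

$$
\psi_A(\lambda)=
\begin{cases}
\operatorname{Res}_{x,y}\big(f-\lambda q^{(m-2)/2}x,\ \ g-\lambda q^{(m-2)/2}y\big), & m\text{ even},\\[4pt]
\operatorname{Res}_{x,y,z}\big(f-\lambda z^{m-2}x,\ \ g-\lambda z^{m-2}y,\ \ q-z^2\big), & m\text{ odd}.
\end{cases}
$$

Define the $m$-term sums

$$
P=b_1-c_2-b_3+c_4+b_5-\cdots,\qquad Q=c_1+b_2-c_3-b_4+c_5+\cdots,
$$

whose signs have period four. Equivalently, with $i=\sqrt{-1}$,

$$
P\pm iQ=f(1,\pm i)\pm i\,g(1,\pm i). \tag{1}
$$

**Theorem.** *The following hold for every such tensor $A$.*

- *If $m$ is even, then $\deg\psi_A\le m$, and the coefficient of $\lambda^m$ is $(P^2+Q^2)^{(m-2)/2}$.*
- *If $m$ is odd, then $\deg\psi_A\le 2m$, and the coefficient of $\lambda^{2m}$ is $-(P^2+Q^2)^{m-2}$.*

Since $P^2+Q^2$ is not the zero polynomial, these are the highest coefficients that are generically nonzero. They are denoted $a_{h(m,2)}(m,2)$ in [8].

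## 2. Earlier proofs and what is new

Cartwright and Sturmfels [2] computed the case $m=3$.

Li, Qi and Zhang [8, §7] proved the formula for all $m$, for tensors with finitely many equivalence classes of eigenpairs. They locate the zero set of the leading coefficient using the eigenpair count of [2] and a perturbation argument, which rests on two codimension estimates. They then find the exponents by factorization and a degree count, and the constant from an example.

Hu and Qi [6] removed the finiteness hypothesis. Theirs is the most elementary earlier approach that I know of. As described in their abstract, on which my comparison is based, they first express $\psi_A$ as $\det(S-\lambda T)$, where $S$ is a variant of a Sylvester matrix and $T$ depends only on $m$. They then use the structure of $S$ and $T$ to obtain the coefficients of $\psi_A$, and on that basis evaluate the leading one.

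Sodomaco [11] extended the formula to symmetric tensors of any dimension, using dual varieties.

**The contribution here is the proof.** The statement is that of [8] in the unrestricted form of [6]. Multiplying the second equation by $x$ lets us remove $\lambda$ from it. The top coefficient is then itself a resultant, and it factors at once. The argument needs neither the geometry of [8] nor a determinantal representation of $\psi_A$ as in [6]. The only determinants evaluated have size at most $3$ and equal $\pm1$.

Two ingredients already appear in [8]. One is the link between $P,Q$ and the points $(1,\pm i)$. The other is the even case of identity (2) below, which [8, §4] obtains by comparing zero sets and uses to construct a matrix for $\psi_A$. Here (2) is proved in one line for both parities, and the theorem is read off from it. No result of [2], [6], [8] or [11] is assumed.

## 3. Four rules for resultants

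Let $u_1,\dots,u_r$ be forms of positive degrees $d_1,\dots,d_r$ in $r$ variables, with coefficients in a commutative ring. We need only $r=2$ and $r=3$. The resultant has its usual normalization $\operatorname{Res}(x_1^{d_1},\dots,x_r^{d_r})=1$.

- **(R1) Homogeneity.** The resultant is a polynomial in the coefficients of the forms. It is homogeneous of degree $\prod_{k\ne j}d_k$ in the coefficients of $u_j$.
- **(R2) Multiplicativity.** $\operatorname{Res}(\dots,uv,\dots)=\operatorname{Res}(\dots,u,\dots)\operatorname{Res}(\dots,v,\dots)$.
- **(R3) Reduction.** The resultant is unchanged when $u_j$ is replaced by $u_j+hu_k$, where $k\ne j$ and $h$ is a form of degree $d_j-d_k\ge0$.
- **(R4) Linear forms.** The resultant of linear forms is their determinant.

See [7, §5] and [3, Chapter 3]. Rules (R1)–(R3) are also listed in [1, §2.2].

## 4. Proof of the theorem

For $m=2$ we have $\psi_A=\det(A-\lambda I)$, which is monic of degree $2$. So let $m\ge3$. The assertions are polynomial identities in the entries of $A$, so we may treat those entries as indeterminates over $\mathbb C$.

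Put $b=b_m$ and $D=xg-yf$, and use the following notation.

| | $e$ | $w$ | $[u,v]$ |
|---|---|---|---|
| $m$ even | $1$ | $q^{(m-2)/2}$ | $\operatorname{Res}_{x,y}(u,v)$ |
| $m$ odd | $2$ | $z^{m-2}$ | $\operatorname{Res}_{x,y,z}(u,v,q-z^2)$ |

In both cases $\psi_A=[f_\lambda,g_\lambda]$, where $f_\lambda=f-\lambda wx$ and $g_\lambda=g-\lambda wy$.

**Step 1: remove $\lambda$ from the second argument.** Since $xg_\lambda-yf_\lambda=D$, rules (R2) and (R3) give

$$
[f,x]\,\psi_A=[f_\lambda,x]\,[f_\lambda,g_\lambda]=[f_\lambda,xg_\lambda]=[f-\lambda wx,\ D]. \tag{2}
$$

By (R1), $[u,D]$ is homogeneous of the even degree $em$ in the coefficients of $u$. So the right side of (2) has degree at most $em$ in $\lambda$, and its coefficient of $\lambda^{em}$ is $[-wx,D]=[wx,D]$. By (R2),

$$
[f,x]\,\psi_A=[x,D]\,[w,D]\,\lambda^{em}+\text{lower powers of }\lambda. \tag{3}
$$

It remains to evaluate the three brackets in (3), using (R1)–(R4).

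**Step 2: the brackets containing $x$.** We have $[y,x]=-1$ and $[x,y]=(-1)^m$. For even $m$ this is (R4). For odd $m$, reduce $q-z^2$ to $z\cdot(-z)$; each bracket becomes a product of two determinants, one equal to $1$ and the other to $-1$.

Modulo $x$ we have $f\equiv by^{m-1}$ and $D\equiv-by^m$. Hence

$$
[f,x]=b^e\,[y,x]^{m-1}=(-b)^e,\qquad [x,D]=(-b)^e\,[x,y]^m=(-1)^m(-b)^e. \tag{4}
$$

**Step 3: the bracket $[w,D]$.** We have $q=(y-ix)(y+ix)$, and $D\equiv D(1,t)x^m$ modulo $y-tx$. For even $m$ this gives

$$
[q,D]=\prod_{t=\pm i}\operatorname{Res}\big(y-tx,\ D(1,t)x^m\big)=D(1,i)\,D(1,-i).
$$

For odd $m$ it gives

$$
[z,D]=\operatorname{Res}(z,D,q)=\prod_{t=\pm i}\operatorname{Res}\big(z,\ D(1,t)x^m,\ y-tx\big)=D(1,i)\,D(1,-i).
$$

By (1), $D(1,\pm i)=\mp i(P\pm iQ)$, so both products equal $P^2+Q^2$. By (R2),

$$
[w,D]=(P^2+Q^2)^{e(m-2)/2}. \tag{5}
$$

Substitute (4) and (5) into (3), and cancel the nonzero polynomial $(-b)^e$. The result is

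$$
\psi_A(\lambda)=(-1)^m(P^2+Q^2)^{e(m-2)/2}\,\lambda^{em}+\text{lower powers of }\lambda.
$$

This is a polynomial identity in the entries of $A$, so it holds for every tensor, including those with $b=0$. ∎

## 5. A by-product: the whole polynomial

The proof of the theorem is complete. Identity (2) also factors $\psi_A$ explicitly. For even $m$, this is a two-variable instance of the factorization into linear factors stated by Dolotin and Morozov [4, §6.2] and proved by Vlasov [12].

**Proposition.** *Let $A$ be a complex tensor with $m\ge3$ and $b\neq0$. Let $t_1,\dots,t_m$ be the roots of $g(1,t)-tf(1,t)$, counted with multiplicity. Then*

$$
\psi_A(\lambda)=b^{e(m-2)}\prod_{j=1}^m\Big(f(1,t_j)^e-\lambda^e(1+t_j^2)^{e(m-2)/2}\Big).
$$

*Proof.* We have $D=-b\prod_j(y-t_jx)$. By (2), (4), (R1) and (R2),

$$
(-b)^e\,\psi_A=(-b)^{e(m-1)}\prod_{j=1}^m[f_\lambda,\ y-t_jx].
$$

For even $m$, reduction modulo $y-tx$ gives

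$$
[f_\lambda,y-tx]=f_\lambda(1,t)=f(1,t)-\lambda(1+t^2)^{(m-2)/2}.
$$

For odd $m$, choose $s$ with $s^2=1+t^2$. Then $q-z^2\equiv(sx-z)(sx+z)$ modulo $y-tx$. Split the resultant along these two factors, and reduce $f_\lambda$ to a multiple of $x^{m-1}$ in each. Since $m-1$ is even,

$$
[f_\lambda,y-tx]=f_\lambda(1,t,s)\,f_\lambda(1,t,-s)=f(1,t)^2-\lambda^2(1+t^2)^{m-2}.
$$

Finally, divide by $(-b)^e$ and note that $e(m-2)$ is even. ∎

For odd $m$, the coefficients of odd powers of $\lambda$ therefore vanish whenever $b\ne0$, and hence identically. This recovers the known fact that $\psi_A$ is then a polynomial in $\lambda^2$.

**Example.** For the $2\times2\times2$ tensor with all entries $1$, we have $f=g=(x+y)^2$, and the roots $t_j$ are $1,-1,-1$. Thus

$$
\psi_A=(16-2\lambda^2)(-2\lambda^2)^2=-8\lambda^6+64\lambda^4,
$$

in agreement with the direct computation in [5, §4]. Here $P=-2$ and $Q=2$, so $-(P^2+Q^2)=-8$.

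## References

1. L. Busé and A. Karasoulou, *Resultant of an equivariant polynomial system with respect to the symmetric group*, arXiv:1407.2799.
2. D. Cartwright and B. Sturmfels, *The number of eigenvalues of a tensor*, Linear Algebra Appl. 438 (2013), 942–952.
3. D. Cox, J. Little and D. O'Shea, *Using Algebraic Geometry*, 2nd ed., Springer, 2005.
4. V. Dolotin and A. Morozov, *Introduction to Non-Linear Algebra*, arXiv:hep-th/0609022.
5. L. Fang, H.-L. Huang, S. Ruan and Y. Ye, *Eigenvalues and equivalence classes of third-order symmetric tensors*, arXiv:2512.10263.
6. S. Hu and L. Qi, *The E-characteristic polynomial of a tensor of dimension 2*, Appl. Math. Lett. 26 (2013), 225–231.
7. J.-P. Jouanolou, *Le formalisme du résultant*, Adv. Math. 90 (1991), 117–263.
8. A.-M. Li, L. Qi and B. Zhang, *E-characteristic polynomials of tensors*, Commun. Math. Sci. 11 (2013), 33–53; arXiv:1208.1607.
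9. L. Qi, *Eigenvalues of a real supersymmetric tensor*, J. Symbolic Comput. 40 (2005), 1302–1324.
10. L. Qi, *Eigenvalues and invariants of tensors*, J. Math. Anal. Appl. 325 (2007), 1363–1377.
11. L. Sodomaco, *The product of the eigenvalues of a symmetric tensor*, arXiv:1802.10173.
12. A. Vlasov, *Complanart of polynomial equations*, arXiv:0907.4249.
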